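\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Trees of tori and Johnson's invariants\\ of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{im}
\newcommand{\bwedge}{{\textstyle\bigwedge}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\maketitle

\begin{abstract}
Let $\I_{g,\ast}$ be the Torelli group of a pointed surface $S_g$ of genus $g\geq 2$, and let $H=H_1(S_g,\Q)$. Church and Farb proved that Johnson's invariant
\[\tau_i\colon H_i(\I_{g,\ast},\Q)\to\bwedge^{i+2}H\]
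is not injective for $2\leq i<g$, and they found up to three irreducible summands in its image. We give a short proof of both theorems in their full ranges. We build $S_g$ as a tree of flat tori and slide the points at which the tori are attached. The Abel--Jacobi map is then affine on each torus, so $\tau_i$ can be read off as a sum of wedge products of velocities. A star of tori gives the kernel, and a chain gives the image.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S_g$ of genus $g\geq 2$ with a basepoint. Write $H_\Z=H_1(S_g,\Z)$ and $H=H_\Z\otimes\Q$. The \emph{Torelli group} $\I_{g,\ast}$ consists of the pointed mapping classes that induce the identity on $H_\Z$. Homology has rational coefficients unless we say otherwise.

\para{Johnson's invariants}
Let $\T=(H_\Z\otimes\R)/H_\Z$ be the Jacobian torus, so that $H_n(\T)=\bwedge^nH$. The total space of the universal pointed surface bundle over $B\I_{g,\ast}$ has a map to $\T$, the \emph{parametrized Abel--Jacobi map}, which abelianizes the fundamental group of the fiber and is constant on the section. Lifting an $i$--cycle to its $(i+2)$--dimensional preimage and pushing this forward to $\T$ defines an $\Sp(2g,\Z)$--equivariant map
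\[\tau_i\colon H_i(\I_{g,\ast})\to\bwedge^{i+2}H.\]
Johnson \cite{Jo} introduced these maps and asked whether they are isomorphisms. Hain \cite{Ha} found a kernel for $i=2$. The first main theorem of Church and Farb \cite{CF} finds one in every degree from $2$ to $g-1$.

\begin{theorem}[Church--Farb]\label{thm:kernel}
If $2\leq i<g$, then $\ker\tau_i\neq 0$.
\end{theorem}

Their second main theorem is stated in terms of symplectic representations. Choose a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of $H_\Z$, and put $\omega_j=a_j\wedge b_j$ and $\omega=\omega_1+\cdots+\omega_g$. Let $P_m\subset\bwedge^mH$ be the kernel of the contraction
\[C(x_1\wedge\cdots\wedge x_m)=\sum_{r<s}(-1)^{r+s+1}(x_r\cdot x_s)\,
x_1\wedge\cdots\widehat{x}_r\cdots\widehat{x}_s\cdots\wedge x_m,\]
where $x\cdot y$ is the intersection number. We use two standard facts \cite[\S17.2]{FH}. For $0\leq m\leq g$, the space $P_m$ is the irreducible representation $V(\lambda_m)$ of $\Sp(2g,\Q)$, with $V(\lambda_0)$ trivial. Also, $\bwedge^nH$ is the direct sum of the subspaces $\omega^r\wedge P_{n-2r}$. Since $\Sp(2g,\Z)$ is Zariski dense in the symplectic group \cite{Bo}, each $V(\lambda_m)$ remains irreducible over $\Sp(2g,\Z)$.

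\begin{theorem}[Church--Farb]\label{thm:image}
Let $g\geq 2$. The image of $\tau_i$ contains each of the following summands of $\bwedge^{i+2}H$:
\begin{enumerate}
\item[(a)] $P_{i+2}\approx V(\lambda_{i+2})$, if $1\leq i\leq g-2$;
\item[(b)] $\omega\wedge P_i\approx V(\lambda_i)$, if $1\leq i\leq g-1$;
\item[(c)] $\omega^2\wedge P_{i-2}\approx V(\lambda_{i-2})$, if $2\leq i\leq g$ and $i$ is even.
\end{enumerate}
\end{theorem}

For $i=2$ these are all of the nonzero summands of $\bwedge^4H$, which gives the first half of the following.

\begin{corollary}
For $g\geq 2$ the map $\tau_2$ is onto. The group $H_i(\I_{g,\ast})$ is nonzero for $1\leq i<g$, and also for $i=g$ when $g$ is even.
\end{corollary}

Our purpose is to give a simpler proof of Theorems~\ref{thm:kernel} and~\ref{thm:image}. It uses only the definition of $\tau_i$, its equivariance, and the representation theory just quoted.

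\para{The method, and its relation to earlier work}
Church and Farb begin with commuting bounding pair maps and then construct an Abel--Jacobi map for the resulting bundle, interpolating between the map on one fiber and its composites with the monodromy. Their proof uses a product formula and an induction for nested bounding pairs, a vanishing theorem based on a specially chosen system of curves, Johnson's formula for $\tau_1$, and a separate case analysis for the Gysin homomorphism.

We go in the opposite direction. We first write down a family of trees of tori moving by translations in $\T$, and then smooth the nodes to obtain a surface bundle. The Abel--Jacobi map is part of the construction, and the monodromy is never needed. All of the steps listed above are replaced by one computation, that of the homology class of an affine map of tori.

Several ingredients come from \cite{CF}. Our cycles are abelian cycles of the kinds used there, together with their Gysin images. Collapsing the fiber to a union of tori, taking differences of Abel--Jacobi maps on a fiber product, and detecting an abelian cycle with $\tau_1$ all appear there as well. That paper also records Putman's remark that the collapse can be seen as moving a cycle to the boundary of Torelli space; our families start at that boundary. We do not reprove the auxiliary results of \cite{CF} on arbitrary collections of bounding pairs.

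Later work has taken other routes. Salter \cite{Sa} identified $\tau_i$, up to a scalar, with a twisted Miller--Morita--Mumford class. Lindell \cite{Li} obtained larger quotients of $H_i(\I_{g,\ast})$ for large $g$ by evaluating exterior powers of $\tau_1$ on abelian cycles. Gaifullin's finiteness and algebraicity theorems \cite{Ga}, combined with the work of Kupers and Randal-Williams \cite{KRW}, now determine the rational cohomology of the Torelli group of a surface with one boundary component in degrees at most $(g-4)/4$. None of these results is used here.

\para{Outline of paper}
In \S\ref{sec:setup} we explain how a bundle with a map to $\T$ computes $\tau_i$. In \S\ref{sec:trees} we construct the bundles and evaluate $\tau_i$ on them. In \S\ref{sec:proofs} we apply the result to a chain and to a star.

\section{Setup}\label{sec:setup}

\para{Bundles with a map to the Jacobian}
Let $B$ be a closed connected oriented $i$--manifold. By a \emph{family} over $B$ we mean an oriented $S_g$--bundle $E\to B$ with a section, together with a map $J\colon E\to\T$ such that
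\begin{enumerate}
\item on each fiber $E_b$, the map $J$ induces a symplectic isomorphism $H_1(E_b,\Z)\to H_\Z$, and
\item on the section, $J$ is zero.
\end{enumerate}
The first condition trivializes the homology of the fibers. The bundle is therefore classified by a map $B\to B\I_{g,\ast}$, which sends $[B]$ to a class $\sigma\in H_i(\I_{g,\ast})$. The two conditions determine $J$ on $\pi_1(E)$, since this group is generated by the fiber and the section. As $\T$ is aspherical, $J$ is homotopic to the parametrized Abel--Jacobi map. Thus
\begin{equation}\label{eq:tau}
\tau_i(\sigma)=J_*[E].
\end{equation}

\para{Letting the basepoint move}
A family over $B$ gives a family over $E$. Its total space is the fiber product $E'=E\times_BE$, its projection is $(x,y)\mapsto y$, its section is the diagonal, and its map to $\T$ is
\[J'(x,y)=J(x)-J(y).\]
This vanishes on the diagonal and is a translate of $J$ on each fiber, so both conditions hold. We denote the resulting class by $\sigma'\in H_{i+2}(\I_{g,\ast})$. It is the Gysin image of the class obtained from $\sigma$ by forgetting the basepoint.

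\section{Computing $\tau_i$ on trees of tori}\label{sec:trees}

Write $\T=T_1\times\cdots\times T_g$, where $T_j$ is the flat square torus with oriented basis $a_j,b_j$. Choose a \emph{parent} $p(j)\in\{j+1,\ldots,g\}$ for each $j<g$. This makes $\{1,\ldots,g\}$ a tree with root $g$. Choose also a subset $M\subset\{1,\ldots,g-1\}$. Our base will be the torus
\[B_M=\{t\in(\R/\Z)^{g-1}: t_m=0\text{ for }m\notin M\},\]
oriented by listing its coordinates in increasing order.

\para{The tree of tori}
For $t\in B_M$, form a space $Y_t$ from the disjoint union of the $T_j$ by gluing the origin of $T_j$, for each $j<g$, to the point
\[q_j(t)=t_j\,a_{p(j)}+\tfrac{j}{g}\,b_{p(j)}\in T_{p(j)}.\]
The fractions $j/g$ keep these points away from one another and from the origins. The basepoint of $Y_t$ is the origin of $T_g$. Map $Y_t$ to $\T$ by
\begin{equation}\label{eq:J}
z\mapsto z+w_j(t)\quad(z\in T_j),\qquad\text{where } w_g=0\text{ and }w_j=w_{p(j)}+q_j.
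\end{equation}
The recursion for $w_j$ says exactly that this map is well defined at the nodes. Each $w_j$ is affine in $t$, with velocities
\begin{equation}\label{eq:v}
v_{jm}=\frac{\partial w_j}{\partial t_m}=
\begin{cases}
a_{p(m)}&\text{if }m\in\{j,\,p(j),\,p(p(j)),\ldots\},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\para{Smoothing the nodes}
Fix a small $\varepsilon>0$. At each node, remove the open $\varepsilon$--disk from each of the two tori, and glue the two boundary circles by $\theta\mapsto-\theta$, measuring angles from the $a$--directions. The result $E_t$ is an oriented connected sum of the $g$ tori. The disks move by translations and stay disjoint, so the surfaces $E_t$ form a bundle $E\to B_M$. The origin of $T_g$ gives a section.

Let $Y=\bigcup_tY_t$. Shrinking each gluing circle to its node, and stretching small collars radially over the missing disks, gives a fiberwise map $c\colon E\to Y$ that is a homeomorphism over the complement of the nodes. Let $J$ be $c$ followed by \eqref{eq:J}. It is zero on the section, and on each fiber it induces the standard symplectic isomorphism
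\[H_1(E_t,\Z)=\bigoplus_jH_1(T_j,\Z)\to H_\Z.\]
So we have a family. Let $\sigma_M$ and $\sigma'_M$ be the classes that \S\ref{sec:setup} associates to it.

\begin{proposition}\label{prop:formula}
For any tree, and any $M$ with $k\geq0$ elements,
\begin{align}
\tau_k(\sigma_M)&=\sum_{j=1}^g\omega_j\wedge\bigwedge_{m\in M}v_{jm},\label{eq:one}\\
\tau_{k+2}(\sigma'_M)&=\sum_{j,l=1}^g\omega_j\wedge\omega_l\wedge\bigwedge_{m\in M}(v_{jm}-v_{lm}).\label{eq:two}
\end{align}
\end{proposition}

\begin{proof}
The space $Y$ is the union of the $(k+2)$--dimensional tori $T_j\times B_M$. These meet only along the nodes, which have codimension $2$, so their fundamental classes form a basis of $H_{k+2}(Y)$. The map $c$ has local degree $1$ away from the nodes. Hence
\[c_*[E]=\sum_j\,[T_j\times B_M].\]
An affine map of tori sends the fundamental class to the wedge product of its partial derivatives. For the map \eqref{eq:J} on $T_j\times B_M$, these derivatives are $a_j$, $b_j$ and the $v_{jm}$. Thus \eqref{eq:one} follows from \eqref{eq:tau}.

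Likewise, $Y\times_{B_M}Y$ is the union of the tori $T_j\times T_l\times B_M$, which meet in codimension at least $2$, and $c\times c$ sends $[E']$ to the sum of their fundamental classes. On such a torus, $J'$ is given by the affine map
\[(z,z',t)\mapsto z-z'+w_j(t)-w_l(t).\]
Its derivatives are $a_j,b_j,-a_l,-b_l$ and the $v_{jm}-v_{lm}$, which gives \eqref{eq:two}.
\end{proof}

\para{Remark}
Sliding the $m$th attaching disk once around its circle twists in opposite directions along the two sides of its path. So the monodromies are commuting bounding pair maps, and $\sigma_M$ is their abelian cycle. The chain below corresponds to the ``truly nested'' collections of \cite{CF}, and the star to the ring of homologous curves used there.

\section{The image and the kernel}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:image}}

Take the \emph{chain} $p(j)=j+1$. By \eqref{eq:v}, the velocity $v_{jm}$ is $a_{m+1}$ if $j\leq m$, and is zero otherwise. For $0\leq k\leq g-1$, let $M=\{1,\ldots,k\}$ and
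\[A=a_2\wedge\cdots\wedge a_{k+1}\in P_k,\]
with $A=1$ when $k=0$.

If $k\geq1$, only the term $j=1$ of \eqref{eq:one} survives, because $v_{j1}=0$ for $j>1$. So
\begin{equation}\label{eq:chain1}
\tau_k(\sigma_M)=\omega_1\wedge A.
\end{equation}
In \eqref{eq:two}, the terms with $j=l$ vanish. For $j<l$, the difference $v_{jm}-v_{lm}$ is $a_{m+1}$ if $j\leq m<l$, and is zero otherwise. So such a term can survive only if $j=1$ and $l>k$. Exchanging $j$ and $l$ multiplies a term by $(-1)^k$. For even $k\geq2$ we therefore get
\begin{equation}\label{eq:chain2}
\tau_{k+2}(\sigma'_M)=2\sum_{l>k}\omega_1\wedge\omega_l\wedge A=2\,\omega\wedge\omega_1\wedge A,
\end{equation}
where the last step uses $\omega_1\wedge\omega_l\wedge A=0$ for $l\leq k$.

Let $F=\{1\}\cup\{k+2,\ldots,g\}$ be the set of the $g-k$ indices not occurring in $A$. Then
\[\omega\wedge A=\sum_{j\in F}\omega_j\wedge A\neq0,\]
and $\omega^2\wedge A\neq0$ when $F$ has at least two elements. For $j\in F$, the symplectic map exchanging $(a_1,b_1)$ with $(a_j,b_j)$ fixes $A$ and $\omega$. By equivariance, the classes \eqref{eq:chain1} and \eqref{eq:chain2} thus stay in the images of $\tau_k$ and $\tau_{k+2}$ when $\omega_1$ is replaced by $\omega_j$. By irreducibility, it is enough to find one nonzero vector of the image in each of the three summands.

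\begin{enumerate}
\item[(a)] Let $k=i\leq g-2$, so that $1$ and $g$ are distinct elements of $F$. Then $\im\tau_i$ contains the nonzero vector $(\omega_1-\omega_g)\wedge A$. Its contraction is $A-A=0$, so it lies in $P_{i+2}$.
\item[(b)] Let $k=i\leq g-1$. Summing over $j\in F$ shows that $\im\tau_i$ contains the nonzero vector $\omega\wedge A\in\omega\wedge P_i$.
\item[(c)] Let $k=i-2\leq g-2$ be even. If $k\geq2$, summing over $j\in F$ shows that $\im\tau_i$ contains the nonzero vector $\omega^2\wedge A\in\omega^2\wedge P_{i-2}$. If $k=0$, then \eqref{eq:two} gives $\tau_2(\sigma'_M)=\omega^2$ directly.\qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:kernel}}

Take the \emph{star} $p(j)=g$, and let $M=\{1,\ldots,i\}$ with $2\leq i<g$. By \eqref{eq:v}, the velocity $v_{jm}$ is $a_g$ if $j=m$, and is zero otherwise. Since $M$ has at least two elements, every term of \eqref{eq:one} has a zero factor. Hence $\tau_i(\sigma_M)=0$.

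It remains to see that $\sigma_M\neq0$. The family restricts on the $n$th coordinate circle of $B_M$ to the family over $B_{\{n\}}$, for which \eqref{eq:one} gives
\[\tau_1(\sigma_{\{n\}})=a_n\wedge b_n\wedge a_g.\]
For $m\in M$, let $\phi_m\in H^1(\I_{g,\ast})$ be the functional taking a class in $H_1(\I_{g,\ast})$ to the coefficient of $a_m\wedge b_m\wedge a_g$ in its image under $\tau_1$. The formula above says that $\phi_m$ pulls back to $[dt_m]\in H^1(B_M)$. Therefore
\[\langle\phi_1\cup\cdots\cup\phi_i,\ \sigma_M\rangle=\int_{B_M}dt_1\wedge\cdots\wedge dt_i=1,\]
and $\sigma_M$ is a nonzero element of $\ker\tau_i$.\qed

\para{Remark}
The class $\sigma_M$ is integral and $\bwedge^{i+2}H_\Z$ is torsion-free, so the integral version of $\tau_i$ also has a kernel for $2\leq i<g$. Moreover, the bundles over $B_M$ are trivialized near the section. Theorem~\ref{thm:kernel} and parts (a) and (b) of Theorem~\ref{thm:image} thus hold as well for the Torelli group of a surface with one boundary component.

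\end{document}
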